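\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\allowdisplaybreaks
\begin{document}

\title{Sharp lifespan and global existence for rotational solutions of two-dimensional Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $abcd$ Boussinesq systems in the plane without assuming that the velocity is curl free. Solutions are known to exist on times of order $1/\e$. We prove that this is optimal: when $a=c=d=0$, smooth solutions of size one break down in finite time, and the shortest lifespan is of order exactly $1/\e$ in the critical Besov space and $|\log\e|/\e$ in every $H^s$ with $s>2$. In contrast, for an explicit open set of parameters, mostly non-Hamiltonian, we prove that localized data of any size, with any localized vorticity and topography, give global solutions once $\e$ is small. These solutions scatter to a steady vortex.

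\medskip
\noindent\textbf{Keywords} Boussinesq systems; Lifespan; Blow-up; Vorticity; Scattering.
\end{abstract}

\section{Introduction}

\subsection{The abcd systems}

Long surface waves of small amplitude are modelled by the systems of Bona, Chen and Saut \cite{BCS1},
\begin{equation}\label{abcd}
\left\{\begin{array}{l}
\sB\,\partial_t\eta+\dv\big(\sA V+\e(\eta-S)V\big)=0,\\[2pt]
\sD\,\partial_tV+\nabla\big(\sC\eta+\tfrac\e2|V|^2\big)=0,
\end{array}\right.\qquad x\in\R^2,
\end{equation}
where
\[
\sA=I+\e a\Delta,\qquad \sB=I-\e b\Delta,\qquad \sC=I+\e c\Delta,\qquad \sD=I-\e d\Delta .
\]
Here $\eta$ is the elevation, $V$ is a horizontal velocity and $\e$ is a small parameter. The given function $S(x)$ describes the bottom, as in Chazel \cite{Chazel}. We always take $a,c\le0$ and $b,d\ge0$. The linear waves have frequency
\begin{equation}\label{omega}
\omega_\e(k)=\frac{\omega(\sqrt\e k)}{\sqrt\e},\qquad
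\omega(k)=k\sqrt{\frac{(1-ak^2)(1-ck^2)}{(1+bk^2)(1+dk^2)}},\qquad k=|\xi|.
\end{equation}
If $\mathbb P$ is the Leray projector, the second equation shows that $W=\mathbb PV$ does not depend on time.

The justification of \eqref{abcd} in \cite{BCL} requires solutions on times of order $1/\e$. They were constructed by Ming, Saut and Zhang \cite{MSZ}, Saut and Xu \cite{SX}, Saut, Wang and Xu \cite{SWX}, and Burtea \cite{Bu}. Although the models are derived from potential flows, Burtea's theorem allows an arbitrary $W$, and it reaches the critical Besov regularity. All these proofs are energy methods, and they leave open whether $1/\e$ is the true lifespan.

There are reasons to expect a longer one. In one dimension the classical system $a=b=c=0$ has global solutions \cite{Am,Sc}, as do some Hamiltonian systems for small data \cite{BCS2}. In two dimensions, Kwak and Mu\~noz \cite{KM} obtain small global curl free solutions in the Hamiltonian case $b=d>0$, $a,c<0$, and prove local energy decay for radial ones when $-a,-c>b/9$. Tesfahun and Selberg \cite{TS} reach the time $\e^{-3/2+}$ for curl free data when $a<0=b=c=d$. Dispersion is also exploited in \cite{Mel,PSTT}, and small localized irrotational water waves over a flat bottom are global \cite{Wang}. In the other direction, singularities have been observed numerically \cite{BC,KS}, and a blow-up scenario is given in \cite{BG}. These involve waves of large amplitude and a loss of positive depth, so they say nothing about data of size one as $\e\to0$.

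\subsection{The main results}

For rotational data the answer depends on the model. We first consider $a=c=d=0$, $b>0$ and a flat bottom:
\begin{equation}\label{sysb}
\left\{\begin{array}{l}
(I-\e b\Delta)\partial_t\eta+\dv\big((1+\e\eta)V\big)=0,\\[2pt]
\partial_tV+\nabla\eta+\frac\e2\nabla|V|^2=0 .
\end{array}\right.
\end{equation}
For $b=1/3$ this is the member of the family written in terms of the surface velocity. Given $s\ge2$, let $r=1$ if $s=2$ and $r=2$ if $s>2$, so that $B^s_{2,r}=H^s$ in the second case. Set
\[
\|(\eta_0,V_0)\|_s=\|\eta_0\|_{B^{s+1}_{2,r}}+\|V_0\|_{B^s_{2,r}}+\|\mathbb PV_0\|_{B^{s+1}_{2,r}} .
\]
By \cite[Theorems 2 and 3]{Bu}, data with $\|(\eta_0,V_0)\|_s\le R$ give a unique maximal solution in $C([0,T^*);B^{s+1}_{2,r}\times B^s_{2,r})$. Its norm is unbounded if $T^*<\infty$, and $T^*\ge c(b,s,R)/\e$. We denote the shortest lifespan by
\[
T_s(\e,R)=\inf\{T^*:\ \|(\eta_0,V_0)\|_s\le R\}.
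\]

\begin{theorem}\label{T1}
Let $b>0$, $s\ge2$ and $R>0$. There are $C,\e_0>0$ such that, for system \eqref{sysb} and $0<\e\le\e_0$,
\[
\frac1{C\e}\le T_s(\e,R)\le\frac C\e\quad\text{if } s=2,\qquad\qquad
\frac{|\log\e|}{C\e}\le T_s(\e,R)\le\frac{C|\log\e|}{\e}\quad\text{if } s>2 .
\]
The upper bounds are realized by $C^\infty$ data supported in a fixed ball. For these solutions, $\eta$, $\nabla\eta$ and $V$ stay bounded uniformly in $\e$ up to the time $T^*$, while $\|\nabla V(t)\|_{L^\infty}\to\infty$ as $t\to T^*$.
\end{theorem}

Thus the critical result of \cite{Bu} is sharp, and no amount of Sobolev regularity gains a power of $\e$. The depth $1+\e\eta$ stays close to $1$ up to the singularity.

\begin{remark}
The pair $\e(\eta,V)(\sqrt\e t,\sqrt\e x)$ solves \eqref{sysb} with $\e=1$, and its data have norm $O(\sqrt\e)$. Hence, for $\e=1$, there are arbitrarily small data in any $H^s$ that blow up.
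\end{remark}

Our second result concerns the parameters satisfying
\begin{equation}\label{H}
a,c<0<b,d,\qquad a+b+c+d>0,\qquad \frac1a+\frac1b+\frac1c+\frac1d<0,\qquad \omega'>0\ \text{ on }(0,\infty).
\end{equation}
These conditions say that the phase velocity decreases and that the group velocity stays away from zero. We check in Section \ref{S4} that they hold on the open set
\begin{equation}\label{H9}
|a|<b<9|a|,\qquad |c|<d<9|c|,\qquad a,c<0,
\end{equation}
which is compatible with the modelling constraints of \cite{BCS1}. We do not assume $b=d$, so in general the Hamiltonian structure is not available.

\begin{theorem}\label{T2}
Assume \eqref{H}. Let $s\ge2$ be an integer and let $R>0$. There are $C,\e_0>0$ with the following property. If $0<\e\le\e_0$ and
\[
\|\jb{x}^3(\eta_0,V_0,S)\|_{H^{s+3}}\le R,
\]
then \eqref{abcd} has a unique global solution $(\eta,V)\in C([0,\infty);H^s)$ with data $(\eta_0,V_0)$, and $\|(\eta,V)(t)\|_{H^s}\le C$ for all $t\ge0$. Moreover, there exist a steady solution $(\eta_*,V_*)$ of \eqref{abcd} with $\mathbb PV_*=\mathbb PV_0$, and a curl free solution $(\eta_+,V_+)$ of the linear system
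\[
\sB\partial_t\eta_++\sA\dv V_+=0,\qquad \sD\partial_tV_++\sC\nabla\eta_+=0,
\]
such that
\[
\|(\eta,V)(t)-(\eta_*,V_*)-(\eta_+,V_+)(t)\|_{H^s}
\]
is bounded by $C\e^{1/4}$ for all $t\ge0$ and tends to $0$ as $t\to\infty$.
\end{theorem}

Let us explain the mechanism behind Theorem \ref{T1}. At short wavelengths, \eqref{sysb} is a Burgers equation coupled to a fast oscillator. Over still water the oscillation averages out the steepening. A steady current, however, carries a short wave packet past each point before the surface has time to respond, so that the packet feels only the Burgers dynamics. Since the vorticity is frozen, such a current does not disperse. If it has a hyperbolic stagnation point, it also compresses the packet exponentially, and this accounts for the logarithm.

The role of stagnation points in short wave instability goes back to \cite{FV,LH}. The difficulty here is to follow the nonlinear solution up to the singularity, although the compression exceeds a large power of the initial frequency when $s$ is large. We do this with an energy inequality on each streamline, which gives a pointwise bound with the exact growth rate.

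For Theorem \ref{T2} we adapt the treatment of the KP-II equation by Hadac, Herr and Koch \cite{HHK}. Under \eqref{H} the function $\omega$ has an inflection point, and the usual $L^4$ Strichartz estimate is not available. We replace it by a spherically averaged one, in the spirit of \cite{GLNW,Guo}; see also \cite{HKO}. The vortex and the bottom are handled by local smoothing \cite{KPV}.

Section \ref{S2} contains the estimates near a steady vortex, and Theorem \ref{T1} is proved in Section \ref{S3}. Section \ref{S4} contains the dispersive estimates, and Theorem \ref{T2} is proved in Section \ref{S5}. In Section \ref{S6} we show that, for the classical Boussinesq system, uniform bounds also fail beyond the time scale $1/\e$. The harmonic analysis that we quote is collected in the Appendix.

\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\jb x=(1+|x|^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $(\nabla V)_{ij}=\partial_iV^j$. The tensor $\nabla^jf$ is measured in the Euclidean norm, except that we use the operator norm for $L^\infty$ bounds on matrices. The letters $L,N$ denote numbers in $2^{\mathbb Z}$, and $P_N$ is the radial Littlewood--Paley projection to $N/2\le|\xi|\le2N$. We write $f_N=P_Nf$, $\partial_\theta=x_1\partial_2-x_2\partial_1$ and $\omega_\e=\omega_\e(|\nabla|)$.

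Suppose that $U$ is a gradient and that
\[
\sB\partial_t\zeta+\sA\dv U=-\dv F_1,\qquad \sD\partial_tU+\sC\nabla\zeta=-\nabla F_2 .
\]
With $\Gamma=(\sA\sD\sB^{-1}\sC^{-1})^{1/2}$, the function $u=\zeta+i\Gamma|\nabla|^{-1}\dv U$ determines $(\zeta,U)$, and the system is equivalent to
\begin{equation}\label{diag}
\partial_tu=i\omega_\e u-\sB^{-1}\dv F_1+i\Gamma\sD^{-1}|\nabla|F_2 .
\end{equation}

\section{Energy-type estimates near a steady vortex}\label{S2}

In this section and the next we consider \eqref{sysb}, with $b>0$ and $s\ge2$ fixed.

\subsection{The vortex and the initial data}

We need a flow whose largest strain is attained at a stagnation point.

\begin{lemma}\label{Lpsi}
There is $\psi\in C_c^\infty(\R^2)$, odd in $x_2$ and equal to $x_1x_2$ for $|x|\le3$, such that $Z=\nabla^\perp\psi$ satisfies $|e\cdot(\nabla Z)e|\le1$ on $\R^2$ for every unit vector $e$.
\end{lemma}

\begin{proof}
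Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[3,\infty)$, and concave on $(-\infty,2]$ with $\chi(2)=1/2$. Put $z=x_1+ix_2$, $\rho=|z|^2$, $g(\rho)=\chi(\delta\log\rho)$ and $\psi=(z^2-\bar z^2)g(\rho)/4i$. The symmetric part of $\nabla Z$ has norm $2|\partial_z^2\psi|$, and
\[
2|\partial_z^2\psi|\le\tfrac12\big(|2g+4\rho g'+\rho^2g''|+\rho^2|g''|\big)
=\max\big(|\chi+2\delta\chi'|,\ |\chi+\delta\chi'+\delta^2\chi''|\big).
\]
For small $\delta$ this is at most $1$. Indeed $\chi',\chi''\le0$ where $\chi$ is concave, and $\chi\le1/2$ elsewhere.
\end{proof}

For small $\e$, let $\bar h$ be the solution close to $1$ of $\bar h=1-\e^2|Z|^2/(2\bar h^2)$. Set
\[
\bar V=Z/\bar h,\qquad \bar\eta=(\bar h-1)/\e=-\tfrac\e2|\bar V|^2 .
\]
Since $\dv(\bar h\bar V)=0$, the pair $(\bar\eta,\bar V)$ is a smooth, compactly supported, steady solution. The functions $\bar h-1$, $\bar V-Z$ and $\dv\bar V$ are $O(\e^2)$ with all their derivatives. In particular
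\begin{equation}\label{strain}
|e\cdot(\nabla\bar V)e|\le\beta:=1+C\e^2\quad\text{for }|e|=1,\qquad\quad
\bar V=(-x_1,x_2)/\bar h\quad\text{for }|x|\le3 .
\end{equation}

Let $x_0=(1,0)$, and let $\Phi\in C_c^\infty(B(0,1))$ be radial with $\nabla^2\Phi(0)=-I$. For a large number $K$ to be chosen, we take
\begin{equation}\label{data}
\eta_0=\bar\eta,\qquad V_0=\bar V+\nu\ell\,(\nabla\Phi)\Big(\frac{x-x_0}\ell\Big),\qquad \ell=\e^K,\qquad \nu=\ell^{s-2}.
\end{equation}
We have $\mathbb PV_0=\mathbb P\bar V$. By scaling, $\|(\eta_0,V_0)\|_s\le C_0$, where $C_0$ depends only on $s$.

Fix an integer $k\ge2s+1$ and consider the maximal solution in $H^{k+1}\times H^k$. We use the slow time $\tau=\e t$ and call $\tau^*$ the lifespan in this variable. Write $\eta=\bar\eta+\zeta$, $V=\bar V+U$ and $G=\nabla\zeta$. Then $U$ is a gradient, and
\begin{gather}
\sB\partial_\tau\zeta+\e^{-1}\dv(\bar hU)+\dv(\zeta V)=0,\label{ez}\\
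\partial_\tau U+V\cdot\nabla U+(\nabla\bar V)U+\e^{-1}G=0 .\label{eU}
\end{gather}
We set
\[
\mu(\tau)=\|\nabla U(\tau)\|_\infty,\qquad \mathcal J(\tau)=\int_0^\tau\mu,\qquad \tau_1=\tfrac12\log(1/\nu)+3 .
\]
Let $[0,\tau^\sharp)$ be the largest subinterval of $[0,\min(\tau^*,\tau_1))$ starting at $0$ on which
\begin{equation}\label{boot}
\|\zeta\|_\infty+\|U\|_\infty\le\e,\qquad \mathcal J\le8|\log\e| .
\end{equation}

All constants below are independent of $K$, but $\e$ is taken small depending on $K$. In particular $\sqrt\e\,\tau_1$ is as small as we wish. We write $X\preceq Y$ if $X\le\e^{-C}Y$ for such a constant $C$. Once $K$ is large, a positive power of $\ell$ absorbs this loss.

The expected amplitude and frequency of $U$ are
\[
\alpha(\tau)=\nu\ell e^\tau,\qquad \lambda(\tau)=\ell^{-1}e^\tau .
\]
On $[0,\tau_1]$ they satisfy
\begin{equation}\label{al}
\alpha\lambda=\nu e^{2\tau}\le e^6,\qquad \alpha\lesssim\ell,\qquad \ell\lambda\lesssim\ell^{-(s-2)/2}.
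\end{equation}

\subsection{Sobolev estimates}

Let
\[
E_j=\|\nabla^j\zeta\|_2^2+\e b\|\nabla^jG\|_2^2+\int\bar h|\nabla^jU|^2 .
\]

\begin{lemma}\label{Len}
Whenever $\|\zeta\|_\infty+\|U\|_\infty\le\e$, we have for $0\le j\le k$
\begin{equation}\label{en}
\tfrac12E_j'\le(j+1+C\sqrt\e+C\mu)E_j+CE_j^{1/2}\sum_{i<j}E_i^{1/2}.
\end{equation}
Consequently $E_j^{1/2}\preceq\alpha\ell\lambda^j$ on $[0,\tau^\sharp)$.
\end{lemma}

\begin{proof}
Apply $\nabla^j$ to \eqref{ez} and \eqref{eU}, and test against $\nabla^j\zeta$ and $\bar h\nabla^jU$. For $j=k$ this is justified by the usual mollification. The two terms with the factor $\e^{-1}$ add up to
\[
\e^{-1}\int\nabla^jG\cdot[\nabla^j,\bar h]U\le C\sqrt\e\,E_j^{1/2}\sum_{i<j}E_i^{1/2}.
\]
Transport by $\bar V$ contributes $O(\e^2)E_j$. In the commutator $[\nabla^j,\bar V\cdot\nabla]$, the part of order $j$ consists of $j$ terms, in each of which $\nabla\bar V$ acts on one index of the tensor. By \eqref{strain} they contribute at most $j\beta E_j$. The leading part of $\nabla^j((\nabla\bar V)U)$ contributes at most $\beta E_j$. The other linear terms are $O(\e^2)E_j$ or belong to the last term of \eqref{en}.

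For the nonlinear terms, Moser's inequalities give
\begin{gather*}
\Big|\int\nabla^jG\cdot\nabla^j(\zeta U)\Big|\le C\e^{-1/2}(\|\zeta\|_\infty+\|U\|_\infty)E_j,\\
\Big|\int\bar h\nabla^jU\cdot\nabla^j(U\cdot\nabla U)\Big|\le C(\mu+\e)E_j .
\end{gather*}
This proves \eqref{en}. Since $E_j(0)^{1/2}\lesssim\nu\ell^{2-j}$, Gronwall's lemma and induction on $j$ yield
\[
E_j^{1/2}\le C\nu\ell^{2-j}e^{(j+1)\tau}e^{C(\mathcal J+\sqrt\e\tau)} .
\]
The last factor is $\preceq1$ by \eqref{boot}.
\end{proof}

Define $p>2$ by $1-2/p=1/s$. By \eqref{al} we have $\lambda^{1/s}\lesssim\ell^{-1/2}$. The Gagliardo--Nirenberg inequalities and the embedding $W^{1,p}\subset L^\infty$ then give, on $[0,\tau^\sharp)$,
\begin{equation}\label{Lp}
\|(\zeta,G,U)\|_p+\|\zeta\|_\infty\preceq\alpha\ell^{1/2},\qquad\quad
\|U\|_\infty\lesssim E_0^{1/4}E_2^{1/4}\preceq\ell\,\nu e^{2\tau}.
\end{equation}

\subsection{An estimate along the streamlines}

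The Sobolev embedding is too weak to show that the surface has a negligible effect on $U$. We use instead that the equation for $G$ is local to leading order. Let $h=\bar h+\e\zeta$. We have the identities
\[
\nabla\dv(hU)=\Delta(hU)-\nabla^\perp(\nabla^\perp h\cdot U),\qquad -\e b\,\sB^{-1}\Delta=I-\sB^{-1}.
\]
They turn \eqref{ez} into
\begin{equation}\label{eG}
\partial_\tau G=\frac{\bar hU}{\e^2b}+\mathcal R,
\end{equation}
where
\begin{equation}\label{R}
\mathcal R=\frac{\zeta U}{\e b}-\frac{\sB^{-1}(hU)}{\e^2b}+\frac1\e\nabla^\perp\sB^{-1}(\nabla^\perp h\cdot U)-\nabla\sB^{-1}(\bar V\cdot G+\zeta\dv\bar V).
\end{equation}
The kernels of $\sB^{-1}$ and $\nabla\sB^{-1}$ belong to $L^{p'}$, with norm $O(\e^{-1})$. Hence \eqref{boot} and \eqref{Lp} give
\begin{equation}\label{Rb}
\|\mathcal R\|_\infty\preceq\alpha\ell^{1/2}\quad\text{on }[0,\tau^\sharp).
\end{equation}

\begin{lemma}\label{Lstream}
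On $[0,\tau^\sharp)$ we have $\|G\|_\infty\preceq\alpha\ell^{1/2}$ and $\|\nabla G\|_\infty\preceq\ell^{1/4}\nu e^{2\tau}$.
\end{lemma}

\begin{proof}
Let $q=\bar h|U|^2$ and $w=q+\e b|G|^2$. When we combine \eqref{eU} and \eqref{eG}, the terms $\e^{-1}\bar hU\cdot G$ cancel. Using \eqref{strain} and $|U\cdot\nabla U|\le\mu|U|$, we obtain the pointwise inequality
\[
\partial_\tau w+\bar V\cdot\nabla q\le2(1+\mu+C\e)w+C\|\mathcal R\|_\infty^2 .
\]
Let $X(\sigma,x)$ be the flow of $\bar V$. Fix $x\in\R^2$ and $\bar\tau<\tau^\sharp$, and for $0\le\tau\le\bar\tau$ put
\[
\mathcal E(\tau)=\int_0^{\bar\tau-\tau}w\big(\tau,X(-\sigma,x)\big)\,d\sigma .
\]
Along this streamline, $\bar V\cdot\nabla q=-\partial_\sigma q$. The boundary term at $\sigma=\bar\tau-\tau$ is $q-w\le0$. Therefore
\[
\mathcal E'+q(\tau,x)\le2(1+\mu+C\e)\mathcal E+C\tau_1\|\mathcal R\|_\infty^2 .
\]
We integrate, using \eqref{boot} and \eqref{Rb}, and find
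\begin{equation}\label{flux}
\int_0^{\bar\tau}e^{-2\tau}|U(\tau,x)|^2\,d\tau\preceq\mathcal E(0)+\nu^2\ell^3 .
\end{equation}

At time $0$, the function $w$ is $O(\nu^2\ell^2)$ and is supported in $B(x_0,\ell)$. In $B(x_0,1/2)$ we have $\bar V^1\le-1/2$ and $|\bar V|\le2$. So in any interval of length $1/8$, an orbit of $\bar V$ spends a time at most $4\ell$ in $B(x_0,\ell)$. It follows that $\mathcal E(0)\lesssim\tau_1\nu^2\ell^3$.

Now integrate \eqref{eG} at the point $x$, recalling that $G(0)=0$. By Cauchy--Schwarz, \eqref{flux} and \eqref{Rb},
\[
|G(\bar\tau,x)|\preceq e^{\bar\tau}\nu\ell^{3/2}=\alpha(\bar\tau)\ell^{1/2}.
\]
Finally, with $\vartheta=1/(k-1)$, interpolation and Lemma \ref{Len} give
\[
\|\nabla G\|_\infty\lesssim\|G\|_\infty^{1-\vartheta}\|\nabla^kG\|_2^{\vartheta}
\preceq\alpha\lambda\,\ell^{(1-\vartheta)/2}(\ell\lambda)^\vartheta
\lesssim\nu e^{2\tau}\ell^{(1-\vartheta(s-1))/2}.
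\]
The last exponent is at least $1/4$, because $k\ge2s+1$.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{S3}

\subsection{Blow-up}

\begin{proposition}\label{Pblow}
If $K$ is large and $\e$ is small, the solution with data \eqref{data} satisfies $\tau^*\le\tau_1$. Moreover $\|\zeta\|_\infty+\|G\|_\infty+\|U\|_\infty\le\e$ on $[0,\tau^*)$, and $\mu(\tau)\to\infty$ as $\tau\to\tau^*$.
\end{proposition}

\begin{proof}
The matrix $M=\nabla U$ is symmetric. Differentiating \eqref{eU} gives
\begin{equation}\label{ric}
(\partial_\tau+V\cdot\nabla)M+M^2+(\nabla\bar V)M+M(\nabla\bar V)^t=\mathcal F,\qquad
\mathcal F_{ij}=-\e^{-1}\partial_iG^j-U\cdot\partial_i\partial_j\bar V .
\end{equation}
Let $f=\|\mathcal F\|_\infty$. By \eqref{Lp} and Lemma \ref{Lstream}, we can fix $K$ so that
\begin{equation}\label{small}
f\le\e\nu e^{2\tau}\le1,\qquad \|\zeta\|_\infty+\|G\|_\infty+\|\nabla G\|_\infty+\|U\|_\infty\le\e^2\qquad\text{on }[0,\tau^\sharp).
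\end{equation}

Set $\mu_\pm(\tau)=\sup\{\pm e\cdot M(\tau,x)e:\ x\in\R^2,\ |e|=1\}\ge0$, so that $\mu=\max(\mu_+,\mu_-)$. These functions are locally Lipschitz on $[0,\tau^*)$. When $\mu_\pm>0$, the supremum is attained at some point $x$ and some eigenvector $e$ of $M(\tau,x)$. If $\mu_\pm$ is differentiable at that time, its derivative equals that of $\pm e\cdot Me$ along the trajectory of $V$ through $x$. Thus \eqref{ric} and \eqref{strain} give, almost everywhere on $[0,\tau^*)$,
\begin{equation}\label{mupm}
\mu_+'\le2\beta\mu_++f,\qquad |\mu_-'-\mu_-^2|\le2\beta\mu_-+f .
\end{equation}

\emph{Step 1: a bound for $\mathcal J$ on $[0,\tau^\sharp)$.} We have $\mu(0)\lesssim\nu$. By \eqref{small} and \eqref{mupm},
\[
\mu_+\le C\nu e^{2\tau},\qquad \mu_-\le C\nu e^{2\tau}\exp\int_0^\tau\mu_- .
\]
So $\mu_+$ and its integral are bounded. By continuity, $\int_0^\tau\mu_-\le1$ as long as $\nu e^{2\tau}$ is below a small constant. The rest of $[0,\tau_1]$ has bounded length, so the times at which $\mu_-\le8$ contribute a bounded amount to $\int\mu_-$. Once $\mu_-\ge8$, \eqref{mupm} gives
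\begin{equation}\label{half}
\mu_-'\ge\mu_-^2/2 ,
\end{equation}
and then $\mu_-$ stays above $8$ and $\mu_-\le2(\log\mu_-)'$. Altogether,
\begin{equation}\label{Jb}
\mathcal J(\tau)\le C+2\log(1+\mu_-(\tau)).
\end{equation}

\emph{Step 2: growth on the axis.} By uniqueness, $\eta$ and $V^1$ are even in $x_2$ and $V^2$ is odd. The trajectory of $V$ starting from $x_0$ therefore stays on the axis $x_2=0$, where $M$ is diagonal. By \eqref{strain} and \eqref{boot} it also stays in $|x_1|\le1$. Along it, $m=-M_{11}$ satisfies $m(0)=\nu$ and, as long as $m>0$,
\[
m'=m^2-2(\partial_1\bar V^1)m-\mathcal F_{11}\ge(2-C\e^2)m-\e\nu e^{2\tau}.
\]
Hence $\mu_-\ge m\ge\nu e^{2\tau}/3$ on $[0,\tau^\sharp)$. If $\tau^\sharp>\tau_1-1$, then $\mu_-(\tau_1-1)\ge e^4/3>8$, and \eqref{half} cannot hold for a further time longer than $1/4$. So in every case $\tau^\sharp\le\tau_1-3/4$.

By Lemma \ref{Len} the Sobolev norms are bounded on $[0,\tau^\sharp)$, so $\tau^\sharp<\tau^*$. The first condition in \eqref{boot} is strictly improved by \eqref{small}. We conclude that $\mathcal J(\tau^\sharp)=8|\log\e|$. By \eqref{Jb},
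\[
\mu_-(\tau^\sharp)\ge\e^{-3}.
\]

\emph{Step 3: the singularity.} We now work on $[\tau^\sharp,\tau^\sharp+2\e^3]\cap[0,\tau^*)$. Let
\[
Y=\|\zeta\|_\infty+\|G\|_\infty+\|U\|_\infty,\qquad g=\|\nabla G\|_\infty .
\]
The operators $\sB^{-1}$ and $\sqrt\e\,\nabla\sB^{-1}$ are uniformly bounded on $L^\infty$. We use \eqref{ez}, \eqref{eG}, and \eqref{eU} along trajectories. They give $Y'\le C\e^{-2}Y$ as long as $Y\le\e$. Since $Y(\tau^\sharp)\le\e^2$, we have $Y\le\e$ on the whole interval.

Next differentiate \eqref{eG} and \eqref{R}, letting the new derivative fall on the arguments of $\sB^{-1}$. We get
\[
g'\le C\e^{-2}(1+\mu+g),\qquad f\le C\e^{-1}(1+g).
\]
At time $\tau^\sharp$ we have $\max(g,\mu_+)<\mu_-$ and $\mu_-\ge\e^{-3}$. As long as both inequalities hold, \eqref{mupm} gives
\[
\mu_-'\ge\mu_-^2/2,\qquad \max(g',\mu_+')\le C\e^{-2}\mu_-\le\mu_-^2/4 .
\]
So both persist. Since $\mu_-$ is finite before $\tau^*$, it follows that $\tau^*\le\tau^\sharp+2\e^3\le\tau_1$.

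The hypothesis of \eqref{en} holds on all of $[0,\tau^*)$. If $\mu$ were bounded there, so would be the Sobolev norms, contradicting maximality. As $\mu=\mu_-$ is increasing after $\tau^\sharp$, it tends to infinity.
\end{proof}

Since $B^s_{2,r}\subset W^{1,\infty}$, uniqueness shows that the lifespan in the space of Theorem \ref{T1} is also $\tau^*/\e$. Thus
\[
\e T^*\le\tfrac12K(s-2)|\log\e|+3 .
\]
This proves the upper bounds for $R=C_0$ and every $b>0$. For general $R$, let $\varrho=R/C_0$. If $(\eta,V)$ solves \eqref{sysb} with parameters $(\varrho\e,b/\varrho)$, then $\varrho(\eta,V)$ solves it with parameters $(\e,b)$. This gives the upper bounds in all cases.

\subsection{The lower bound}

For $s=2$ the lower bound is Burtea's. For $s>2$ we combine a tame energy estimate with a Strichartz estimate, as is customary for singular limits; compare \cite{Mel,PSTT}. Constants may now depend on $R$.

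Write $V=W+U$, $h=1+\e\eta$ and $J=(I-\Delta)^{s/2}$. The system becomes
\[
\sB\partial_t\eta+h\dv U+\e V\cdot\nabla\eta=0,\qquad
\partial_tU+\nabla\eta+\e V\cdot\nabla U+\e(\nabla W)V=0 .
\]
Let $\gamma=\min(1,s-2)/32$. Consider a time $T\le\e^{-1}|\log\e|$, with $T<T^*$, such that
\begin{equation}\label{boot2}
\|\eta\|_{H^s}^2+\e b\|\nabla\eta\|_{H^s}^2+\|U\|_{H^s}^2\le\e^{-\gamma}\quad\text{on }[0,T].
\end{equation}
Then $1/2\le h\le2$. We set
\[
E=1+\|J\eta\|_2^2+\e b\|\nabla J\eta\|_2^2+\int h|JU|^2 .
\]
In $E'/2$, the terms $h\dv U$ and $\nabla\eta$ together produce
\[
-\e\int J\eta\,[J,\eta]\dv U+\e\int J\eta\,\nabla\eta\cdot JU .
\]
We estimate this commutator, and those coming from the transport terms, by the Kato--Ponce inequality \cite{KP}
\[
\|[J,f]\nabla g\|_2\lesssim\|\nabla f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|\nabla g\|_\infty .
\]
We also have $\|(\nabla W)V\|_{H^s}\lesssim E^{1/2}$ and $\|\partial_t\eta\|_\infty\lesssim\|\dv(hV)\|_\infty\lesssim1+\|\nabla U\|_\infty$. Therefore
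\begin{equation}\label{tame}
E'\le C\e\big(1+\|\nabla(\eta,U)\|_\infty\big)E .
\end{equation}

Let $\Lambda=\e^{-1/32}$. The frequencies above $\Lambda$ contribute at most $C\Lambda^{2-s}E^{1/2}$ to $\|\nabla(\eta,U)\|_\infty$. For $N\le\Lambda$ we have $1/2\le\omega_\e'\le1$ at frequency $N$, and the kernel of $e^{it\omega_\e}P_N$ is $O(N^2\jb{Nt}^{-1/2})$. To see this, use $|J_0(z)|\lesssim z^{-1/2}$ for the Bessel function when $|x|\ge|t|/4$, and integrate by parts in $|\xi|$ otherwise. The $TT^*$ argument then gives
\[
\|e^{it\omega_\e}P_Nf\|_{L^8_tL^\infty_x}\lesssim N^{7/8}\|f\|_2 .
\]
We apply this to \eqref{diag} for the pair $(\eta,U)$. Here $F_1=\e\eta V$ and $F_2=\e|V|^2/2$, so the forcing is $O(\e E)$ in $L^2$. We obtain
\[
\e\int_0^T\|\nabla(\eta,U)\|_\infty\,dt\lesssim\e T\Lambda^{2-s}\e^{-\gamma/2}+\e T^{7/8}\Lambda^2(1+\e^{1-\gamma}T).
\]
The right-hand side tends to $0$ with $\e$. So \eqref{tame} gives $E(t)\le Ce^{C\e t}$ on $[0,T]$. This strictly improves \eqref{boot2} if $\e T\le c_1|\log\e|$ with $c_1$ small. By continuity $T^*\ge c_1|\log\e|/\e$, and Theorem \ref{T1} is proved. \qed

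\section{Dispersive estimates}\label{S4}

In this section and the next we assume \eqref{H} and $\e\le1$. All constants are independent of $\e$. We write $\kappa_N=\sqrt\e N$, and we use the spaces $\mathcal U^p$ and $\mathcal V^2$ recalled in the Appendix.

\subsection{The dispersion relation}

Let $v(k)=\omega(k)/k$ and $y=k^2$. The derivative of $v^2$ in $y$ is
\[
\frac{-(a+b+c+d)+2(ac-bd)y+abcd\big(\frac1a+\frac1b+\frac1c+\frac1d\big)y^2}{(1+by)^2(1+dy)^2}.
\]
By \eqref{H} we have $ac/bd<(|a|+|c|)/(b+d)<1$, so the three coefficients of the numerator are negative. Hence
\begin{equation}\label{disp}
-v'(k)\approx k\jb k^{-4},\qquad\omega'\approx1,\qquad |\omega''|\approx k\ \text{ near }0,\qquad|\omega''|\approx k^{-3}\ \text{ near }\infty .
\end{equation}

We can now check that \eqref{H9} implies \eqref{H}. Only the condition $\omega'>0$ needs an argument. We have
\[
\frac{k\omega'}\omega=1-\Big(\frac{by}{1+by}-\frac{|a|y}{1+|a|y}\Big)-\Big(\frac{dy}{1+dy}-\frac{|c|y}{1+|c|y}\Big).
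\]
The first bracket is at most $(\sqrt b-\sqrt{|a|})/(\sqrt b+\sqrt{|a|})<1/2$, and the second is less than $1/2$ in the same way.

Next, let $k_1\le k_2\le k_3$ be the side lengths of a triangle. Since $\omega$ increases and $v$ decreases, for all choices of signs
\begin{align*}
|\pm\omega(k_1)\pm\omega(k_2)\pm\omega(k_3)|&\ge\omega(k_1)+\omega(k_2)-\omega(k_1+k_2)\\
&\ge k_1\big(v(k_1)-v(k_1+k_2)\big)\gtrsim\frac{k_1k_2^2}{\jb{k_1}^2\jb{k_2}^2}.
\end{align*}
After rescaling, if $k_1\approx L$ and $k_2\approx k_3\approx N\ge L$, then
\begin{equation}\label{nonres}
|\pm\omega_\e(k_1)\pm\omega_\e(k_2)\pm\omega_\e(k_3)|\gtrsim\frac{L}{\jb{\kappa_L}^2}\,\frac{\kappa_N^2}{\jb{\kappa_N}^2}.
\end{equation}

\subsection{Linear estimates}

Let $L^q_{t,r}L^2_\theta$ be the mixed space in polar coordinates, with the measure $r\,dr\,dt$ in $(t,r)$.

\begin{lemma}\label{Lstr}
If $\hat f$ is supported in $N/2\le|\xi|\le2N$, then
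\[
\|e^{it\omega_\e}f\|_{L^4_{t,r}L^2_\theta}\lesssim C_N\|f\|_2,\qquad\text{where}\quad C_N^2=\e^{-1/4}\kappa_N^{1/4}\jb{\kappa_N}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_N$, $\phi(\rho)=\omega(\kappa\rho)/\kappa$ and $\delta=\min(\kappa,1/\kappa)^2$. We have $C_N\approx N^{1/4}\delta^{-1/16}$. By scaling, it suffices to prove the estimate at frequency $1$, for the phase $\phi$, with the constant $\delta^{-1/16}$.

By orthogonality in $\theta$ and Minkowski's inequality, we may assume $\hat f=g(|\xi|)e^{in\arg\xi}$. The solution $u$ then has radial modulus, and we must bound $\|u\|_{L^4(\R^3)}$. This norm does not decrease when $\hat f$ is replaced by $|\hat f|$. Indeed, apply Plancherel's theorem to $u^2$ multiplied by a wide Gaussian in $t$. So we may take $n=0$, and
\[
u(t,r)=\int e^{it\phi(\rho)}J_0(r\rho)g(\rho)\rho\,d\rho .
\]
For $r\ge1$, write $J_0(z)=z^{-1/2}(c_0e^{iz}+\bar c_0e^{-iz})+O(z^{-3/2})$. Since $\phi'\approx1$, Plancherel's theorem in $t$ applies. It shows that the remainder, as well as $u$ itself for $r\le1$, is $O(\jb r^{-3/2}\|g\|_2)$ in $L^2_t\cap L^\infty_t$. These contributions are acceptable.

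It remains to bound $\iint_{r\ge1}r^{-1}|F|^4\,dr\,dt$, where
\[
F(t,r)=\int e^{it\phi(\rho)\pm ir\rho}g(\rho)\rho^{1/2}d\rho,\qquad\|g\|_2=1 .
\]
As before, $\sup_r\|F\|_{L^2_t}\lesssim1$. By \eqref{disp} and the analyticity of $\omega$, there is an integer $m\ge2$ such that $\sum_{j=2}^m|\phi^{(j)}|\gtrsim\delta$ on $[1/4,4]$, for all $\kappa$. For $\kappa$ small or large the term $j=2$ suffices. Van der Corput's lemma gives the decay $\jb{\delta t}^{-1/m}$ for the one-dimensional kernel. With $p=2m+6\ge10$, the $TT^*$ argument and Young's inequality give $\iint|F|^p\,dr\,dt\lesssim\delta^{-1}$. By H\"older's inequality, for $j\ge0$,
\[
2^{-j}\iint_{r\approx2^j}|F|^4\,dr\,dt\lesssim2^{-j}\,2^{j\frac{p-4}{p-2}}\,\delta^{-\frac2{p-2}}=(2^j\delta)^{-\frac2{p-2}} .
\]
The sum over $j$ is $O(\delta^{-1/4})$, as required.
\end{proof}

Fix $T>0$ and define
\[
\mathcal IF(t)=\int_{-\infty}^te^{i(t-t')\omega_\e}\mathbf 1_{[0,T)}(t')F(t')\,dt',\qquad
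\|u\|_{\mathcal Z}=\|u\|_{\mathcal V^2}+\|\jb x^{-3/4}u\|_{L^2_{t,x}} .
\]
No constant will depend on $T$.

\begin{lemma}\label{Lsm}
If $u$ and $F$ have spatial frequencies in $N/2\le|\xi|\le2N$, then
\[
\|u\|_{\mathcal Z}\lesssim\|u\|_{\mathcal U^2},\qquad\|\mathcal IF\|_{\mathcal Z}\lesssim\|\jb x^{3/4}F\|_{L^2_{t,x}} .
\]
\end{lemma}

\begin{proof}
We follow \cite{KPV}. Split the annulus into four sectors by smooth multipliers $\chi(\xi/N)$. By symmetry, consider one supported in $\xi_1\ge|\xi|/2$. We claim that
\begin{gather*}
\|e^{it\omega_\e}\chi(D/N)f\|_{L^\infty_{x_1}L^2_{t,x_2}}\lesssim\|f\|_2,\\
\|\mathcal I\chi(D/N)F\|_{L^\infty_{x_1}L^2_{t,x_2}}\lesssim\|F\|_{L^1_{x_1}L^2_{t,x_2}} .
\end{gather*}
Both estimates are scale invariant, so we take $N=1$. The rescaled phase $\phi(\xi)$ is bounded in $C^\infty$ near the sector, and $\partial_1\phi\approx1$ there. The first estimate is then Plancherel's theorem in $(t,x_2)$.

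For the second, Plancherel's theorem reduces the claim to a uniform bound for
\[
\int e^{ix_1\xi_1}\frac{\chi(\xi)}{\phi(\xi)-\sigma+i0}\,d\xi_1 .
\]
This is clear if $\sigma$ is away from the values of $\phi(\cdot,\xi_2)$ on the support. Otherwise $\sigma=\phi(\xi_1^*,\xi_2)$, and the fraction equals $q(\xi_1)/(\xi_1-\xi_1^*+i0)$, with $q$ compactly supported and bounded in $C^2$. The integral is then the convolution of an $L^1$ function with a bounded one. This proves the claim.

Since $\jb{x_1}^{-3/4}\in L^2(\R)$, we obtain the weighted part of the second inequality. We also obtain $\|\jb x^{-3/4}e^{it\omega_\e}f\|_{L^2_{t,x}}\lesssim\|f\|_2$ for $f$ at frequency $N$. Applied to atoms, this gives the first inequality. Its dual form is
\[
\Big\|\int_{t_j}^{t_{j+1}}e^{-it\omega_\e}F\,dt\Big\|_2\lesssim\|\jb x^{3/4}F\|_{L^2((t_j,t_{j+1})\times\R^2)} .
\]
Squaring and summing over a partition gives the $\mathcal V^2$ bound for $\mathcal IF$.
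\end{proof}

\subsection{A trilinear estimate}

We consider three families $f^1_N,f^2_N,f^3_N$, with spatial frequencies in $N/2\le|\xi|\le2N$. Each family consists of elements of $\mathcal V^2$ or of their complex conjugates, and a conjugate is given the norm of the original function. One family has bounded support in time. One family, which may be any of the three, is measured by $\|f\|=\|f\|_{\mathcal V^2}+\|\partial_\theta f\|_{\mathcal V^2}$. The other two are measured by $\|f\|=\|f\|_{\mathcal V^2}$.

\begin{lemma}\label{Ltri}
If $N\le N'\le8N$ and $\kappa=\kappa_N$, then
\[
\Big|\sum_{L\le N}\iint f^1_Lf^2_Nf^3_{N'}\,dx\,dt\Big|
\lesssim\frac{\jb\kappa^{3/2}}{\e^{1/4}\kappa^{3/4}}\Big(\sum_{L\le N}\frac{\jb{\kappa_L}^2}L\|f^1_L\|^2\Big)^{1/2}\|f^2_N\|\,\|f^3_{N'}\| .
\]
The same holds if the sum is restricted to $L<N$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{q*}$ denote the norm of $L^q_{t,r}H^1_\theta$ for the distinguished family and that of $L^q_{t,r}L^2_\theta$ for the other two. Since $H^1_\theta\subset L^\infty_\theta$, the integral of a triple product is bounded by $\|\cdot\|_{2*}\|\cdot\|_{4*}\|\cdot\|_{4*}$, in any order. By Lemma \ref{Lstr} and Proposition \ref{PUV},
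\[
\|f_N\|_{4*}+\|Q_{<M}f_N\|_{4*}\lesssim C_N\|f_N\|,\qquad\|Q_{\ge M}f_N\|_{2*}\lesssim M^{-1/2}\|f_N\| .
\]
Let $M_L$ be a small multiple of the right-hand side of \eqref{nonres}, and write $Q_<$ and $Q_\ge$ for the projections with $M=M_L$. By \eqref{nonres}, the product $Q_<f^1_L\,Q_<f^2_N\,Q_<f^3_{N'}$ has no space-time frequencies near the origin. Hence
\[
\iint f^1_Lf^2_Nf^3_{N'}=\iint\Big(Q_\ge f^1_L\,f^2_N\,f^3_{N'}+Q_<f^1_L\,Q_\ge f^2_N\,f^3_{N'}+Q_<f^1_L\,Q_<f^2_N\,Q_\ge f^3_{N'}\Big).
\]
In the first term we sum over $L$ before taking norms, and use almost orthogonality in $\|\cdot\|_{2*}$. In the other two we use Cauchy--Schwarz in $L$ and $\sum_{L\le N}C_L^2\lesssim C_N^2$. All three sums are bounded by a multiple of
\[
C_N^2\Big(\sum_{L\le N}M_L^{-1}\|f^1_L\|^2\Big)^{1/2}\|f^2_N\|\,\|f^3_{N'}\| ,
\]
which is the stated bound.
\end{proof}

\section{The proof of Theorem \ref{T2}}\label{S5}

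Constants may now depend on $R$ and $s$. Let $\mathcal M$ be the class of finite sums of multipliers $m_1(\sqrt\e|\xi|)\,m_2(\xi/|\xi|)$, where $m_2$ is smooth and every $(k\partial_k)^jm_1$ is bounded. This class is stable under commutation with $\partial_\theta$, and Proposition \ref{Pw} applies to it uniformly in $\e$. It contains $\mathbb P$, $\sA^{-1}$, $\sC^{-1}$, $\Gamma$ and $\Gamma^{-1}$.

\subsection{The steady state}

Let $\mathcal W$ be the space with norm
\[
\sum_{|\alpha|\le s+1}\ \sum_{j\le1}\|\jb x^{3/2}\partial^\alpha\partial_\theta^jf\|_8 .
\]
By the Sobolev embedding, $\mathcal W$ is an algebra, and $V_0$ and $S$ are bounded in it. The operators in $\mathcal M$ are bounded on $\mathcal W$, so $W=\mathbb PV_0$ is bounded in $\mathcal W$ too. For small $\e$, the contraction principle gives a solution, bounded in $\mathcal W$, of
\[
\eta_*=-\tfrac\e2\sC^{-1}|V_*|^2,\qquad V_*=W-\e\sA^{-1}(I-\mathbb P)\big((\eta_*-S)V_*\big).
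\]
This is a steady solution of \eqref{abcd} with $\mathbb PV_*=W$. If $\rho$ is $\eta_*$, $S$ or a component of $V_*$, then
\begin{equation}\label{rho}
|\partial^\alpha\rho|+|\partial^\alpha\partial_\theta\rho|\lesssim\jb x^{-3/2},\qquad|\alpha|\le s .
\end{equation}

Put $\zeta=\eta-\eta_*$ and $U=V-V_*$. Then $U$ is a gradient, and \eqref{abcd} takes the form \eqref{diag} with
\[
F_1=\e\big((\eta_*-S)U+\zeta V_*+\zeta U\big),\qquad F_2=\e\big(V_*\cdot U+\tfrac12|U|^2\big).
\]
Thus $\partial_tu=i\omega_\e u+\mathcal N(u)$, where $\mathcal N(u)$ is a finite sum of terms
\begin{equation}\label{terms}
\mathsf K(\rho f)\quad\text{and}\quad\mathsf K(fg),\qquad\mathsf K=\e|\nabla|(I-\e\Delta)^{-1}m(D),\quad m\in\mathcal M .
\end{equation}
Here $f$ and $g$ are obtained from $u$ or $\bar u$ by multipliers in $\mathcal M$.

Initially,
\[
\zeta_0=\eta_0+\tfrac\e2\sC^{-1}|V_*|^2,\qquad U_0=(I-\mathbb P)\big(V_0+\e\sA^{-1}((\eta_*-S)V_*)\big).
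\]
By \eqref{rho}, the functions $\eta_0$, $V_0$, $|V_*|^2$ and $(\eta_*-S)V_*$ are bounded in $H^s\cap L^{4/3}$, and so are their angular derivatives. Since $L^{4/3}\subset\dot H^{-1/2}$, it follows that
\begin{equation}\label{u0}
\|u_0\|_{\dot H^{-1/2}\cap H^s}+\|\partial_\theta u_0\|_{\dot H^{-1/2}\cap H^s}\lesssim1 .
\end{equation}

\subsection{The fixed point argument}

Let $w(N)=N^{-1/2}\jb N^{s+1/2}$, and define
\[
\|u\|_{X_0}^2=\sum_Nw(N)^2\|u_N\|_{\mathcal Z}^2,\qquad\|u\|_X=\|u\|_{X_0}+\|\partial_\theta u\|_{X_0}.
\]
The multipliers in $\mathcal M$ are bounded on both spaces, and $X_0\subset L^\infty_tH^s$.

\begin{lemma}\label{Lnl}
Let $\rho$ satisfy \eqref{rho}. Let $f$ and $g$ be elements of $X$ or conjugates of such elements. Then
\[
\|\mathcal I\mathsf K(\rho f)\|_X\lesssim\e^{1/2}\|f\|_X,\qquad\|\mathcal I\mathsf K(fg)\|_X\lesssim\e^{1/4}\|f\|_X\|g\|_X .
\]
\end{lemma}

\begin{proof}
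At frequency $N$, the symbol of $\mathsf K$ has size at most $\e N\jb{\kappa_N}^{-2}\le\min(\e N,\e^{1/2})$. By Lemma \ref{Lsm}, Proposition \ref{Pw} and \eqref{rho},
\begin{align*}
\|\mathcal I\mathsf K(\rho f)\|_{X_0}&\lesssim\e^{1/2}\sum_{|\alpha|\le s}\|\jb x^{3/4}\partial^\alpha(\rho f)\|_{L^2_{t,x}}\\
&\lesssim\e^{1/2}\sum_{|\alpha|\le s}\|\jb x^{-3/4}\partial^\alpha f\|_{L^2_{t,x}}\lesssim\e^{1/2}\|f\|_{X_0}.
\end{align*}
The angular derivative is treated in the same way, by the Leibniz rule. This proves the first estimate.

For the second, $\partial_\theta$ falls on at most one of the two factors. So it suffices to show
\begin{equation}\label{bil}
\|\mathcal I\mathsf K(fg)\|_{X_0}\lesssim\e^{1/4}\|f\|_X\|g\|_{X_0}.
\end{equation}
By Lemma \ref{Lsm} and the duality in Proposition \ref{PUV}, we must bound
\[
\Big|\sum_{N_1,N_2,N_3}\iint f_{N_1}\,g_{N_2}\,h_{N_3}\,dx\,dt\Big| .
\]
Here $h_N$ has frequency $N$, is supported in $0\le t<T$, and satisfies
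\[
\|\bar h_N\|_{\mathcal V^2}\lesssim w(N)\,\e N\jb{\kappa_N}^{-2}\,c_N,\qquad\sum_Nc_N^2\le1 .
\]
Order the three frequencies as $L\le N\le N'$. The integral vanishes unless $N'\le8N$. We apply Lemma \ref{Ltri}, with $f$ as the distinguished family, and write $\kappa=\kappa_N$.

Suppose first that the lowest frequency belongs to $f$ or $g$. Since $L^{-1/2}\jb{\kappa_L}\le w(L)$, the sum over $L$ is controlled by the norm of that factor. The weight $w$ in $h$ passes to the other factor, which has a comparable frequency. The remaining coefficient is
\[
\frac{\jb\kappa^{3/2}}{\e^{1/4}\kappa^{3/4}}\cdot\frac{\e N}{\jb\kappa^2}=\e^{1/4}\kappa^{1/4}\jb\kappa^{-1/2}\le\e^{1/4},
\]
and we sum over $N\approx N'$ by Cauchy--Schwarz.

Suppose next that the lowest frequency belongs to $h$. Then
\[
L^{-1/2}\jb{\kappa_L}\,\|\bar h_L\|_{\mathcal V^2}\lesssim\e\jb N^{s+1/2}c_L .
\]
We place the weight $w(N)$ on both $f$ and $g$. The remaining coefficient is
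\[
\frac{\jb\kappa^{3/2}}{\e^{1/4}\kappa^{3/4}}\cdot\frac{\e\jb N^{s+1/2}}{w(N)^2}
=\e^{1/4}\,\frac{\kappa^{1/4}\jb\kappa^{3/2}}{\jb N^{s+1/2}}\le\e^{1/4},
\]
because $\kappa\le N$ and $s\ge2$. Cauchy--Schwarz in $N\approx N'$ again concludes. This proves \eqref{bil}.
\end{proof}

By \eqref{u0} and Lemma \ref{Lsm}, the function $\mathbf 1_{t\ge0}\,e^{it\omega_\e}u_0$ is bounded in $X$. By \eqref{terms} and Lemma \ref{Lnl}, the map
\[
u\mapsto\mathbf 1_{t\ge0}\,e^{it\omega_\e}u_0+\mathcal I\mathcal N(u)
\]
is a contraction on a ball of $X$ for $\e\le\e_0$. Neither $\e_0$ nor the radius depends on $T$. The fixed point satisfies $\|\mathcal I\mathcal N(u)\|_X\lesssim\e^{1/4}$, and it gives a solution in $C([0,T];H^s)$.

The nonlinearity $\mathcal N$ is locally Lipschitz on $H^s$, so solutions are unique in this class. The solutions obtained for different values of $T$ therefore agree. They define a global solution that is bounded in $H^s$.

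Let $d_N$ be the $2$-variation of $e^{-it\omega_\e}u_N(t)$ on $[0,\infty)$. Letting $T\to\infty$, monotone convergence gives
\[
\sum_Nw(N)^2d_N^2\lesssim\e^{1/2}.
\]
A function of finite $2$-variation has a limit at infinity. Hence $e^{-it\omega_\e}u(t)$ converges in $H^s$ to some $u_+$, and it stays within $C\e^{1/4}$ of $u_+$ for all $t\ge0$. The linear solution $(\eta_+,V_+)$ associated with $e^{it\omega_\e}u_+$ has the required properties. Theorem \ref{T2} is proved. \qed

\section{Final remarks}\label{S6}

\subsection{The classical Boussinesq system}

The pair $(\bar\eta,\bar V)$ of Section \ref{S2} is also a steady solution when $a=b=c=0$, $d>0$ and $S=0$. For this system, \cite{Bu} bounds the norm
\[
\|(\eta,V)\|=\|\eta\|_{H^s}+\|V\|_{H^s}+\sqrt\e\|\nabla V\|_{H^s},\qquad s>2,
\]
uniformly on a time interval of length $c/\e$. No longer time scale is possible.

\begin{proposition}
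Let $a=b=c=0$, $d>0$, $S=0$ and $s>2$. There is $R>0$ such that the following holds for every large $\tau$ and every $\e\le\e_0(\tau)$. Some $C_c^\infty$ datum with $\|\eta_0\|_{H^s}+\|V_0\|_{H^{s+1}}\le R$ has no solution on $[0,\tau/\e]$ satisfying $\|(\eta,V)(t)\|\le e^{2\tau}$.
\end{proposition}

\begin{proof}
Fix $\tau$ and $\e$, and let $T=\tau/\e$. Let $X$ be the flow of $\bar V$ and $\varphi(t,x)=X^1(-\e t,x)$. By \eqref{strain}, if $\e$ is small, then $|\nabla\varphi(T)|>e^\tau/2$ near $X(\tau,x_0)$. Choose $\chi\in C^\infty_c$ with $\|\chi\|_2=1$, supported so close to $x_0$ that this bound holds on the image of its support under $X(\tau,\cdot)$, and that $\bar V^1\ne0$ on its support. Take
\[
\eta_0=\bar\eta+n^{-s}\chi\cos(nx_1),\qquad V_0=\bar V .
\]
For large $n$ these data satisfy the bound with an $R$ depending only on $s$. Suppose that for all large $n$ the solution exists on $[0,T]$ with norm at most $e^{2\tau}$. In what follows, constants may depend on everything but $n$.

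The perturbation satisfies
\[
\partial_t\zeta+\e\dv(\zeta V)+\dv(\bar hU)=0,\qquad\sD\partial_tU+\nabla\big(\zeta+\e\bar V\cdot U+\tfrac\e2|U|^2\big)=0 .
\]
The energy estimate in $L^2\times H^1$ gives $\|\zeta\|_2+\|U\|_{H^1}\lesssim n^{-s}$. By interpolation, $\|\zeta\|_{H^1}+\|U\|_{H^2}\lesssim n^{1-s}$. The quadratic terms in $\partial_t(\zeta,U)$ are therefore $O(n^{2-2s})$ in $L^2\times H^1$. So $n^s(\zeta,U)$ solves the linearized system up to an error $o(1)$.

Let $z$ solve $\partial_tz+\e\dv(z\bar V)=0$ with $z(0)=\chi\cos(nx_1)$. Then $z=\tilde\chi\cos(n\varphi)$, where $\tilde\chi$ does not depend on $n$. On the support of $\tilde\chi$ we have $\partial_t\varphi=-\e\bar V^1(X(-\e t,x))\ne0$. An integration by parts in time shows that $\tilde U=-\sD^{-1}\nabla\int_0^tz$ is $O(1/n)$ in $H^1$. Hence $(z,\tilde U)$ also solves the linearized system up to $o(1)$, with the same data. It follows that $n^s\zeta(T)=z(T)+o(1)$ in $L^2$.

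Since $\dv\bar V=O(\e^2)$, we have $\|z(T)\|_2\ge1/2$ for large $n$. By nonstationary phase, the part of $z(T)$ with $|\xi|\le ne^\tau/4$ tends to $0$ in $L^2$. Thus $\liminf_n\|\zeta(T)\|_{H^s}\ge\frac12(e^\tau/4)^s$. Since $s>2$, this is a contradiction for large $\tau$.
\end{proof}

\subsection{The remaining cases}

We do not know whether the solutions of the last proposition eventually blow up. The lifespan of rotational solutions also remains undetermined for the other parameters outside \eqref{H}. Condition \eqref{H} was used in two essential ways. The monotonicity of $\omega$ and of the phase velocity excludes three-wave resonances. The lower bound on the group velocity makes the waves leave the vortex. For \eqref{sysb} the group velocity tends to zero at high frequency, and Theorem \ref{T1} shows that the conclusion of Theorem \ref{T2} then fails.

\section{Appendix: atomic spaces and weighted estimates}

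Let $\mathcal V^2$ be the space of right continuous functions $u:\R\to L^2(\R^2)$ that tend to $0$ at $-\infty$ and for which
\[
\|u\|_{\mathcal V^2}^2=\sup_{t_0<\dots<t_n}\sum_j\|e^{-it_j\omega_\e}u(t_j)-e^{-it_{j-1}\omega_\e}u(t_{j-1})\|_2^2<\infty .
\]
A $\mathcal U^p$-atom is a function $\sum_j\mathbf 1_{[t_j,t_{j+1})}e^{it\omega_\e}f_j$, with $-\infty<t_0<\dots<t_n\le\infty$ and $\sum_j\|f_j\|_2^p=1$. The space $\mathcal U^p$ consists of the $\ell^1$ combinations of atoms. By construction, an estimate for free solutions in a norm $L^p_tY$ extends to $\mathcal U^p$.

Let $Q_{<M}$ be a smooth cut-off to the space-time frequencies $|\sigma-\omega_\e(|\xi|)|\le M$, and let $Q_{\ge M}=I-Q_{<M}$. On conjugates we use the conjugate operators. The following is proved in \cite[Section 2]{HHK}. The constants do not depend on the dispersion relation.

\begin{proposition}\label{PUV}
\begin{enumerate}
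\item We have the continuous embeddings $\mathcal U^2\subset\mathcal V^2\subset\mathcal U^4\subset L^\infty_tL^2_x$.
\item If $F\in L^1([0,T];L^2)$, then
\[
\|\mathcal IF\|_{\mathcal U^2}\lesssim\sup_{\|v\|_{\mathcal V^2}\le1}\Big|\int_0^T\!\!\int F\bar v\,dx\,dt\Big| .
\]
Multiplication by $\mathbf 1_{[0,T)}$ is bounded on $\mathcal V^2$, uniformly in $T$.
\item The operators $Q_{<M}$ are uniformly bounded on $\mathcal V^2$, and $\|Q_{\ge M}u\|_{L^2_{t,x}}\lesssim M^{-1/2}\|u\|_{\mathcal V^2}$.
\end{enumerate}
\end{proposition}

The weight $\jb x^\gamma$ belongs to the Muckenhoupt class $A_p(\R^2)$ when $-2<\gamma<2(p-1)$. We used the cases $(p,\gamma)=(2,\pm3/2)$ and $(8,12)$ of the next result; see \cite{Kurtz}.

\begin{proposition}\label{Pw}
Let $1<p<\infty$ and $\varpi\in A_p$. A Fourier multiplier satisfying $|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$ is bounded on $L^p(\varpi\,dx)$, with a norm depending only on $p$, $\varpi$ and finitely many $C_\alpha$. If $\varpi\in A_2$, then $\|f\|_{L^2(\varpi\,dx)}^2\approx\sum_N\|P_Nf\|^2_{L^2(\varpi\,dx)}$.
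\end{proposition}

\end{document}
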